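\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage{hyperref}
\hypersetup{
  colorlinks,
  linkcolor={red!50!black},
  citecolor={blue!50!black},
  urlcolor={blue!80!black}
}
\usepackage[nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}

\title{Three Cliques and a Star Rule Out a 1/2 Guarantee for Subadditive Online Combinatorial Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of the theorem of Cristi and Zhang that four
independent subadditive buyers, arriving in a known order, can keep every
online rule below $1/2$ of the expected offline optimum. The items are
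the edges of the complete graph $K_{36}$, and each of the first three
buyers wants a clique. In hindsight, their three cliques can cover every
edge. Online, they usually miss a vertex, and the fourth buyer values the
star at that vertex at a discount.
\end{abstract}

\section{Introduction}

In an online combinatorial auction, a finite set $M$ of items is divided
among buyers who come one at a time, in an order announced in advance.
Buyer $i$ has a random valuation $v_i:2^M\to\mathbb{R}_{\geq 0}$ that is
monotone and vanishes on $\varnothing$. The valuations are independent,
and their distributions are public. An online rule, possibly randomized,
learns $v_i$ when buyer $i$ comes and must then commit to a bundle $S_i$
of unsold items for her. We compare $\ALG=\sum_i v_i(S_i)$ with the
largest welfare $\OPT$ available to a prophet who sees all valuations at
once. A valuation is \emph{subadditive} if $v(S\cup T)\leq v(S)+v(T)$
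always holds. Pointwise maxima of nonnegative additive functions, called
\emph{XOS} valuations, are monotone and subadditive.

The best possible guarantee on $\E[\ALG]/\E[\OPT]$ is $1/2$ for a single
item, by the classical prophet inequality~\cite{KS77,KS78}. Feldman,
Gravin, and Lucier~\cite{FGL} showed that it remains $1/2$ for any number
of items when the valuations are XOS.

The first constant guarantee for subadditive buyers, $1/6$, is due to
Correa and Cristi~\cite{CC}. MacRury et al.~\cite{MNPSSS} approached it
with an efficient algorithm, and Kroll et al.~\cite{KMRS} raised it to
$1/4$. In the other direction, Cristi and Zhang~\cite[Theorem~1]{CZ}
found a four-buyer instance with ratio $1/2-4/279{,}989$. With a growing
number of buyers, they report an upper bound of about $0.444$, and Kroll
et al.~\cite[Appendix~B]{KMRS} prove one of about $0.460$. We give a
simpler proof of the four-buyer theorem, with a slightly larger gap.

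\begin{theorem}\label{thm:main}
Let $\varepsilon=1/50{,}000$. There are four buyers with independent,
monotone, subadditive valuations, and a fixed arrival order known to the
rule, such that for all online rules
\[
  \frac{\E[\ALG]}{\E[\OPT]}\leq\frac12-\varepsilon.
\]
\end{theorem}

The proof uses no outside result. The number of buyers cannot be
reduced~\cite[Section~4]{CZ}.

\paragraph{Relation to earlier constructions.}
The overall plan is that of Cristi and Zhang~\cite{CZ}: three XOS buyers
must coordinate on a random row and column of a grid, and a rare last
buyer discounts a family of pairwise intersecting sets by one unit. We
define her valuation by cheapest covers, a standard source of subadditive
functions (see Feige~\cite{Feige}). Kroll et al.~\cite[Remark~1.3]{KMRS}
do this for their last buyer and observe that the valuation
in~\cite{CZ} can be read in the same way. Their items are the edges of a
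hypergraph, whose stars are wanted by the early buyers.

The simplification comes from giving cliques to the early buyers and
discounting stars. In~\cite{CZ}, the items are $2{,}593$ constrained
labelings of the grid. There is a discounted set for each of the
$42{,}840$ ordered triples of distinct cells, a lemma constructs an item
common to any two of these sets, and the set used in the analysis depends
on three decisions of the rule. Here the items are $630$ edges, the
discounted sets are $36$ stars, and two stars meet in the edge joining
their centers. The analysis follows one uniformly random vertex, the same
for every rule. In exchange, the prophet's allocation is no longer built
into the items. It follows from the fact that an edge has only two ends.

\section{The instance}

Arrange $36$ vertices in a grid $V=\{1,\ldots,6\}^2$. The items are all
$m=\binom{36}{2}=630$ edges of the complete graph on $V$. The
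\emph{clique} $K(Q)$ on a set $Q\subseteq V$ consists of the edges with
both ends in $Q$. The \emph{star} $B(w)$ at a vertex $w$ consists of the
$35$ edges containing $w$.

\paragraph{The first three buyers.}
Draw a row $I$ and a column $J$ uniformly and independently. Call a set
$Q\subseteq V$ \emph{admissible}
\begin{itemize}
  \item for buyer 1 if it has at most $11$ vertices,
  \item for buyer 2 if it has at most one vertex in row $I$,
  \item for buyer 3 if it has no vertex in column $J$.
\end{itemize}
Buyer $i\leq 3$ has the XOS valuation
\[
  v_i(S)=\max\bigl\{|S\cap K(Q)| : Q\text{ is admissible for buyer }i\bigr\}.
\]
These valuations are independent, since $v_1$ is deterministic, $v_2$
depends only on $I$, and $v_3$ only on $J$.

\paragraph{The fourth buyer.}
Let a single edge cost $1$ and a whole star cost $34$. Define $g(S)$ to
be the least total cost of a collection of single edges and stars whose
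union contains $S$. Put $q=10^{-6}$. Independently of $(I,J)$, let
$v_4=g/q$ with probability $q$ and $v_4=0$ with probability $1-q$.

\begin{lemma}\label{lem:cover}
The function $g$ is a monotone, subadditive valuation with
$g(M)\geq m-1$.
\end{lemma}
\begin{proof}
The empty cover is free, a cover of $S$ covers every subset of $S$, and
covers of $S$ and $T$ together cover $S\cup T$. For the bound, go through
a cover of $M$ in any order. The first star, if there is one, costs $34$
and covers at most $35$ new edges. Every later star shares an edge with
the first, so it costs $34$ and covers at most $34$ new edges. A single
edge costs $1$ and covers at most one. The total cost is therefore at
least $m-1$.
\end{proof}

\section{The offline and online welfare}

Both bounds use the vertex $w=(I,J)$ where the random row and column
cross.

\paragraph{The prophet.}
The sets
\[
  P_1=(\text{row }I)\cup(\text{column }J),\qquad
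  P_2=(V\setminus\text{row }I)\cup\{w\},\qquad
  P_3=V\setminus\text{column }J
\]
are admissible for buyers 1, 2, and 3, respectively. Each vertex is
missing from exactly one of them: column $J$ from $P_3$, the rest of row
$I$ from $P_2$, and all other vertices from $P_1$. The two ends of an
edge thus rule out at most two of the three sets, so every edge lies in
some $K(P_i)$. Giving each edge to such a buyer $i$ earns $m$. The
prophet can do this when $v_4=0$ and give everything to buyer 4
otherwise. By Lemma~\ref{lem:cover},
\begin{equation}\label{eq:prophet}
  \E[\OPT]\geq(1-q)m+g(M)\geq 2m-1-qm.
\end{equation}

\paragraph{The online upper bound.}
Fix an online rule and put $R=M\setminus(S_1\cup S_2\cup S_3)$. Since
$S_4\subseteq R$ and $v_4$ is independent of $R$, we have
$\E[v_4(S_4)]\leq\E[g(R)]$. Hence $\E[\ALG]\leq\E[W]$, where
\[
  W=v_1(S_1)+v_2(S_2)+v_3(S_3)+g(R).
\]
Each term is at most the size of its bundle, so $W\leq m$.

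For $i\leq 3$, let $Q_i$ be the lexicographically first admissible set
attaining $v_i(S_i)$. The set $Q_1$ has at most $11$ vertices and is
independent of the uniform vertex $w$, so $\Pr[w\in Q_1]\leq 11/36$. The
set $Q_2$ has at most one vertex in row $I$, and $(I,Q_2)$ is independent
of $J$, so $\Pr[w\in Q_2]\leq 1/6$. The set $Q_3$ never contains $w$.
Thus all three sets miss $w$ with probability at least
$1-11/36-1/6=19/36$.

When they do, the star $B(w)$ is disjoint from the three cliques
$K(Q_i)$. Covering $R$ by this star and by single edges gives
\[
  W\leq\sum_{i=1}^3|S_i\setminus B(w)|+|R\setminus B(w)|+34
   =(m-35)+34=m-1.
\]
Consequently,
\begin{equation}\label{eq:online}
  \E[\ALG]\leq m-\frac{19}{36}.
\end{equation}

\paragraph{Comparing the bounds.}
The gap comes from $19/36>1/2$. With $m=630$ and $q=10^{-6}$, dividing
\eqref{eq:online} by \eqref{eq:prophet} yields
\[
  \frac{\E[\ALG]}{\E[\OPT]}
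  <\frac{629.473}{1258.999}
  <0.49998=\frac12-\frac{1}{50{,}000},
\]
as claimed in \cref{thm:main}.\qed

\paragraph{Use of AI.}
An AI system found this proof and wrote this note. No step relies on a
computer calculation.

\begin{thebibliography}{9}

\bibitem{CC}
Jos\'e Correa and Andr\'es Cristi.
\newblock A constant factor prophet inequality for online combinatorial
  auctions.
\newblock In \emph{Proceedings of the 55th ACM Symposium on Theory of
  Computing (STOC)}, 2023.

\bibitem{CZ}
Andr\'es Cristi and Jiechen Zhang.
\newblock The optimal competitive ratio for subadditive online
  combinatorial auctions is less than 1/2.
\newblock arXiv:2611.24920, 2026.

\bibitem{Feige}
Uriel Feige.
\newblock On maximizing welfare when utility functions are subadditive.
\newblock \emph{SIAM Journal on Computing}, 39(1):122--142, 2009.

\bibitem{FGL}
Michal Feldman, Nick Gravin, and Brendan Lucier.
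\newblock Combinatorial auctions via posted prices.
\newblock In \emph{Proceedings of the 26th ACM-SIAM Symposium on Discrete
  Algorithms (SODA)}, 2015.

\bibitem{KS77}
Ulrich Krengel and Louis Sucheston.
\newblock Semiamarts and finite values.
\newblock \emph{Bulletin of the American Mathematical Society},
  83(4):745--747, 1977.

\bibitem{KS78}
Ulrich Krengel and Louis Sucheston.
\newblock On semiamarts, amarts, and processes with finite value.
\newblock In \emph{Probability on Banach Spaces}, pages 197--266. Marcel
  Dekker, 1978.

\bibitem{KMRS}
Twan Kroll, Calum MacRury, Rebecca Reiffenh\"auser, and Siddharth~M.
  Sundaram.
\newblock An efficient 1/4-competitive prophet inequality for subadditive
  combinatorial allocations.
\newblock arXiv:2612.11643, 2026.

\bibitem{MNPSSS}
Calum MacRury, Rian Neogi, Kanstantsin Pashkovich, Sahil Singla,
  Siddharth~M. Sundaram, and Chaitanya Swamy.
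\newblock Efficient algorithms for online subadditive combinatorial
  allocations.
\newblock arXiv:2610.09050, 2026.

\end{thebibliography}
\end{document}
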